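\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title{On a closed formula for integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an unmixed ideal and let $L=I:\sqrt I$. Corso, Huneke and
Vasconcelos showed that the equality $\sqrt I=IL:L^2$ detects the
integral closedness of $I$ in two situations: for generic complete
intersections in Cohen--Macaulay rings, and for generically Gorenstein
ideals in rings that are regular at the minimal primes of $I$. We give a
short, self-contained proof of both statements. The first comes down to
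cancelling a nonzerodivisor. The second comes down to regrouping one
product and comparing the kernel and the cokernel of one multiplication
map. No duality, completion, or theorem on links is used.
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring and $I$ is a proper
ideal. An element $z\in R$ is \emph{integral} over $I$ if
\[
z^n+a_1z^{n-1}+\cdots+a_n=0
\]
for some $n\geq1$ and some $a_i\in I^i$. The ideal $I$ is
\emph{integrally closed} if it contains all such elements. This is hard
to verify from a list of generators, so it is useful to have tests that
involve only products, colons and radicals. The main result of Corso,
Huneke and Vasconcelos \cite{CHV} is a test of this kind. It states that
a height unmixed ideal $I$ is integrally closed if and only if
\begin{equation}\label{formula}
\sqrt I=IL:L^2,\qquad\text{where } L=I:\sqrt I,
\end{equation}
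provided that one of the following holds:
\begin{itemize}
\item[(i)] $R$ is Cohen--Macaulay and $I$ is generically a complete
intersection \cite[Theorem 2.1]{CHV};
\item[(ii)] $I$ is generically Gorenstein and $R_\p$ is regular for every
minimal prime $\p$ of $I$ \cite[Theorem 3.9]{CHV}.
\end{itemize}
Here a property holds \emph{generically} if it holds for $I_\p$ at all
minimal primes $\p$ of $I$, and in (ii) the property is that $R_\p/I_\p$
be Gorenstein.

The substance of the test is local. Following \cite{CHV}, an ideal $I$ of
a local ring $(R,\m)$ is a \emph{complete intersection of Goto-type} if
$R$ is regular and
\[
I=(x_1,\ldots,x_{d-1},x_d^t)
\]
for some regular system of parameters $x_1,\ldots,x_d$ and some $t\geq1$.
We include the zero ideal of a field. What has to be shown, in either
case, is that an $\m$-primary ideal with $L^2\neq IL$ is of this form.

In case (i), the proof in \cite{CHV} combines three theorems: one of
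Corso and Polini \cite{CP} for nonregular rings, one of Corso, Polini and
Vasconcelos \cite{CPV} for regular rings, and one of Goto \cite{Goto}.
Goto and Hayasaka \cite{GH2} later obtained the nonregular part from a
theorem on $\m$-full ideals and finite projective dimension. There is
also an elementary route, which treats the cases $\m L=\m I$ and
$\m L\neq\m I$ separately (see Remark~\ref{earlier-ci}). In case (ii),
the proof in \cite{CHV} completes $R$, lifts to a regular ring, reduces
to $I\subseteq\m^2$, and uses duality to build elements dual to the
generators of $\m$.

The purpose of this note is to replace these arguments by two direct
ones. Each starts from $L^2\neq IL$ and produces an element $x$ with
$\m=(I,x)$.
\begin{itemize}
\item For a complete intersection, $x$ is found from the coefficients
that express a product $ab\in L^2\setminus IL$ in terms of the generators
of $I$.
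\item For a Gorenstein ideal, $x$ is any element of $\m$ with
$x(L:\m)\not\subseteq I$.
\end{itemize}
Section~2 contains the passage from local to global and settles case (i)
(Theorem~\ref{ci}). Section~3 settles case (ii) (Theorem~\ref{gor}); this
is where the simplification is greatest. Both theorems are due to the
authors of \cite{CHV}, and the contribution here is the proofs of
Lemmas~\ref{local-ci} and~\ref{local-gor}.

We use three basic facts on integral dependence, for which see
\cite[Chapter 1]{HS}. Localizations and contractions of integrally closed
ideals are integrally closed. Every ideal of a discrete valuation ring is
integrally closed. If $I\subseteq L$ and $L^2=IL$, then every element of
$L$ is integral over $I$.

\section{Complete intersections}

We begin with the localization step, which serves both cases and is
essentially the one in \cite{CHV}. Observe first that a complete
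intersection of Goto-type is integrally closed. This is clear for $d=0$,
and for $d\geq1$ the ideal is contracted from the discrete valuation ring
$R/(x_1,\ldots,x_{d-1})$.

\begin{lemma}\label{global}
Let $I$ be an ideal without embedded primes and let $L=I:\sqrt I$.
Suppose that $I_\p$ is a complete intersection of Goto-type for every
minimal prime $\p$ of $I$ such that $L_\p^2\neq I_\p L_\p$. Then $I$ is
integrally closed if and only if \eqref{formula} holds, and in that case
$I$ is generically a complete intersection of Goto-type.
\end{lemma}

\begin{proof}
The ideal $IL:L^2$ is the annihilator of $L^2/IL$, and it contains
$\sqrt I$ because $\sqrt I\,L\subseteq I$. Hence \eqref{formula} holds
exactly when $L_\p^2\neq I_\p L_\p$ for every minimal prime $\p$ of $I$.
For such a prime, $L_\p=I_\p:\p R_\p$ strictly contains $I_\p$.

If $I$ is integrally closed then so is $I_\p$. Thus $L_\p$ is not
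integral over $I_\p$, and $L_\p^2\neq I_\p L_\p$. Conversely, if
\eqref{formula} holds then every $I_\p$ is of Goto-type, hence integrally
closed. Having no embedded primes, $I$ is the intersection of the
contractions of the ideals $I_\p$, so it is integrally closed too.
\end{proof}

The next lemma verifies the hypothesis of Lemma~\ref{global} for complete
intersections. Regular and nonregular rings are handled together.

\begin{lemma}\label{local-ci}
Let $(R,\m)$ be a local ring, let $I$ be an $\m$-primary ideal generated
by a regular sequence $f_1,\ldots,f_d$, and let $L=I:\m$. If $L^2\neq IL$
then $I$ is a complete intersection of Goto-type.
\end{lemma}

\begin{proof}
Note that $\dim R=d$. If $I=\m$ the assertion is clear. Otherwise
$L\subseteq\m$, so $L^2\subseteq I$. Take $a,b\in L$ with $ab\notin IL$
and write
\[
ab=c_1f_1+\cdots+c_df_d.
\]
Some $c_i$ lies outside $L$. Regular sequences in a local ring can be
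permuted, so we may assume that $c_d\notin L$. Choose $x\in\m$ with
$xc_d\notin I$.

We now compute in $S=R/(f_1,\ldots,f_{d-1})$, where $I$ becomes the ideal
generated by the nonzerodivisor $f_d$, and $ab=c_df_d$. Since $a\in L$,
we can write $xa=rf_d$ with $r\in S$. Then
\[
(rb)f_d=xab=(xc_d)f_d,
\]
so $rb=xc_d\notin f_dS$. But $\m bS\subseteq f_dS$, so $r$ is a unit.
Hence $xaS=f_dS$. In particular $x$ and $a$ are nonzerodivisors of $S$,
and cancelling $a$ from $a\m S\subseteq f_dS=axS$ gives $\m S=xS$.

Thus $\m=(f_1,\ldots,f_{d-1},x)$, the ring $R$ is regular, and $S$ is a
discrete valuation ring. So $IS=x^tS$ for some $t\geq1$, that is,
$I=(f_1,\ldots,f_{d-1},x^t)$.
\end{proof}

\begin{theorem}\label{ci}
Let $I$ be a height unmixed ideal of a Cohen--Macaulay ring $R$, assume
that $I$ is generically a complete intersection, and put $L=I:\sqrt I$.
Then $I$ is integrally closed if and only if $\sqrt I=IL:L^2$.
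\end{theorem}

\begin{proof}
A height unmixed ideal has no embedded primes. At each minimal prime $\p$
of $I$, the ideal $I_\p$ is $\p R_\p$-primary and generated by a regular
sequence, and $L_\p=I_\p:\p R_\p$. Apply Lemmas~\ref{local-ci}
and~\ref{global}.
\end{proof}

\begin{remark}\label{earlier-ci}
Lemma~\ref{local-ci} condenses a known argument in two steps. If
$\m L\neq\m I$, one exchanges a generator of $I$ for an element of $\m L$
and reaches a discrete valuation ring by factoring out the other
generators; compare \cite[Lemma 2.2]{GS}. If $\m L=\m I$, one deduces
$L^2=IL$ from the freeness of $I/I^2$ over $R/I$; compare
\cite[Claim 2.12]{GS} and \cite[Corollary 2.3]{GMT}. In the proof above,
the coefficient $c_d$ indicates which of the given generators to keep.
The case distinction, the exchange of generators and the conormal module
are then not needed.
\end{remark}

\section{Gorenstein ideals}

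Let $(R,\m)$ be a local ring, let $I$ be an $\m$-primary ideal with $R/I$
Gorenstein, and let $L=I:\m$. All we need from the Gorenstein hypothesis
is that the socle $L/I$ has length one. Every nonzero ideal of an
Artinian local ring meets the socle, so for each ideal $J$ of $R$
\begin{equation}\label{socle}
J\not\subseteq I\quad\Longrightarrow\quad L\subseteq I+J.
\end{equation}
The following lemma is \cite[Theorem 3.7]{CHV}. Its proof takes place in
$R$ itself, with no preliminary reductions.

\begin{lemma}\label{local-gor}
In this setting, if $L^2\neq IL$ then $\m/I$ is principal. Consequently,
either $R$ is a field or $I=(x_1,\ldots,x_{n-1},x_n^t)$ for some minimal
generating set $x_1,\ldots,x_n$ of $\m$ and some $t\geq1$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $I\neq\m$, so that $L\neq R$.
Let $z$ represent a nonzero element of the socle of $R/L$. Thus
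$z\m\subseteq L$ and $z\notin L$, and there is $x\in\m$ with
$xz\notin I$. Then $L=I+(xz)$.

The ideal $K=I:x$ contains $L$. If $K\neq L$ then $\m K\not\subseteq I$,
so $L\subseteq I+\m K$ by \eqref{socle}, and
\begin{equation}\label{regroup}
L^2=IL+xzL\subseteq IL+(xz)(\m K)=IL+(xK)(z\m)\subseteq IL.
\end{equation}
This is excluded, so $K=L$. The kernel and the cokernel of multiplication
by $x$ on $R/I$ have the same length, whence
\[
\ell\bigl(R/(I,x)\bigr)=\ell(K/I)=\ell(L/I)=1.
\]
Therefore $\m=(I,x)$.

For the second assertion let $\m\neq0$. The image of $I$ in $\m/\m^2$ has
codimension at most one, so $\m$ has a minimal generating set
$x_1,\ldots,x_n$ with $x_1,\ldots,x_{n-1}\in I$. The maximal ideal of
$R/(x_1,\ldots,x_{n-1})$ is generated by $x_n$, so the image of $I$ in
this ring is generated by a power of $x_n$.
\end{proof}

\begin{theorem}\label{gor}
Let $I$ be a height unmixed ideal of $R$ and put $L=I:\sqrt I$. Assume
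that $R_\p$ is regular and $R_\p/I_\p$ is Gorenstein for every minimal
prime $\p$ of $I$. Then $I$ is integrally closed if and only if
$\sqrt I=IL:L^2$. When this is so, $I$ is generically a complete
intersection of Goto-type.
\end{theorem}

\begin{proof}
Let $\p$ be a minimal prime of $I$ with $L_\p^2\neq I_\p L_\p$. Since
$R_\p$ is regular, Lemma~\ref{local-gor} says that $I_\p$ is a complete
intersection of Goto-type. Apply Lemma~\ref{global}.
\end{proof}

\begin{remark}
The idea of regrouping a product of four factors comes from
\cite[Lemma 3.6]{CHV}. There, two pairs of dual elements give
$(x_1y_1)(x_2y_2)=(x_1y_2)(x_2y_1)\in I^2$. The point of \eqref{regroup}
is that only one of the two new factors has to lie in $I$. The other need
only lie in $L$, and this is automatic from the choice of $z$. That is
why no dual basis is required.

Ideals with $I:x=I:\m$ for some $x\in\m$ are called \emph{full} in
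\cite{HLNR}, and the length count used above is familiar from the theory
of $\m$-full ideals \cite{Wat}. The $\m$-primary $\m$-full ideals with
Gorenstein quotient were classified in \cite[Proposition 2.4]{GH1}.
\end{remark}

\begin{remark}
The same elements $x$ and $z$ show that $\m L=\m I$ whenever $\m/I$ is
not principal. Indeed, the length count then forces $K\neq L$. Hence
$xL\subseteq xI+\m(xK)\subseteq\m I$, and
\[
\m L=\m I+x(z\m)\subseteq\m I+xL\subseteq\m I.
\]
This recovers \cite[Lemma 3.6(b)]{CHV}. It also shows that if $R/I$ is
Artinian Gorenstein and $I$ is a Burch ideal, meaning that
$\m L\neq\m I$, then $\m/I$ is principal. In \cite[Theorem 4.4]{DKT} this
is deduced from the structure of the second syzygy of the residue field.
\end{remark}

Regularity enters the proof of Theorem~\ref{gor} only to ensure that the
ideals described in Lemma~\ref{local-gor} are integrally closed. It
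cannot be omitted, as was shown in \cite[Example 3.10]{CHV}. We end with
a small instance of this.

\begin{example}
Let $k$ be a field, $R=k[u]/(u^3)$ and $I=(u^2)$. Then $R/I$ is
Gorenstein, $L=(u)$, $L^2=(u^2)$ and $IL=0$. So $IL:L^2=(u)=\sqrt I$.
However, $u$ is nilpotent, hence integral over $I$, and $u\notin I$.
\end{example}

\end{document}
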